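\documentclass[11pt,a4paper]{article}
\usepackage{a4wide,amsmath,amssymb}
\usepackage[T1]{fontenc}
\numberwithin{equation}{section}
\newtheorem{prop}{Proposition}[section]
\newtheorem{theorem}[prop]{Theorem}
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{defi}[prop]{Definition}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\law}{\overset{\rm law}{\to}}
\newcommand{\qed}{\hfill$\square$\par\medskip}

\begin{document}

\title{\textbf{Efficient inference for a fractional Vasicek volatility\\ observed through prices}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let the logarithm of the squared volatility of an asset solve $dX_t=a(b-X_t)dt+\sigma dB^H_t$, where $B^H$ is a fractional Brownian motion. This is the long-memory model of Comte and Renault when $H>\frac12$, and the basic model of rough volatility when $H<\frac12$. We suppose that $X$ is hidden, that $n$ returns are recorded at a fixed step, and that $a,\sigma,H,b$ are all unknown. For every $H\in(0,1)$, we prove that the experiment is locally asymptotically normal and that the exact maximum likelihood estimator is strongly consistent, asymptotically normal and efficient. The rate is $\sqrt n$, except for $b$ when $H>\frac12$, where it is $n^{1-H}$. The proof rests on a forgetting theorem for the conditional law of a hidden long-memory sequence, which yields local asymptotic normality for a general class of non-Markovian, non-Gaussian signals observed in noise.
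\end{abstract}

\section{Introduction}

The purpose of this paper is to determine how accurately a fractional Vasicek volatility can be estimated from prices, and to show that maximum likelihood reaches this accuracy. We consider a log-price $U$ given by
\begin{equation}\label{model}
dU_t=e^{X_t/2}\,dW_t,\qquad dX_t=a(b-X_t)\,dt+\sigma\,dB^H_t .
\end{equation}
Here $B^H$ is a two-sided fractional Brownian motion, $W$ is an independent Brownian motion, and $X$ is the stationary solution. The parameter
\[
\theta=(\vartheta,b),\qquad \vartheta=(a,\sigma,H)\in(0,\infty)^2\times(0,1),\quad b\in\R,
\]
is unknown. We observe $U_0,\dots,U_n$, the sampling step being fixed and taken as the unit of time. The signs of the returns carry no information, so the data reduce to
\begin{equation}\label{obs}
Y_k=\log\big((U_k-U_{k-1})^2\big)=V_k+\epsilon_k,\qquad V_k=\log\int_{k-1}^ke^{X_t}dt,
\end{equation}
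where the $\epsilon_k$ are independent $\log\chi_1^2$ variables, independent of $X$.

Model (\ref{model}) is due to Comte and Renault \cite{CR} for $H>\frac12$, and was put forward by Gatheral, Jaisson and Rosenbaum \cite{GJR} for $H<\frac12$. Our starting point is the work of Nourdin and Tran \cite{NT}. They estimate $(a,b)$ from a continuous record of $X$, the noise being a Hermite process of known order $q$ and known index $H>\frac12$; the case $q=1$ is (\ref{model}). They name three obstacles to the use of such results in finance: data are discrete, volatility is not observed, and $H$ is not known. We remove the three together for model (\ref{model}).

When the Gaussian process itself is observed, its likelihood theory is well understood \cite{Dahlhaus,CGLL,TXY,CT}. When it is hidden, the available limit theorems concern substitutes for the likelihood: Whittle contrasts \cite{BCL,Zaffaroni}, local Whittle estimators \cite{HMS} and moment methods \cite{BCPV}. Optimal rates for $H$ are known in the different regime of high-frequency data \cite{Rosenbaum,CHLRS}. Filtering and Bayesian computation have also been developed \cite{CV,BDK}. As far as we know, however, neither the efficiency bound nor the limit law of the maximum likelihood estimator has been obtained for any $H\neq\frac12$.

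The difficulty is that the likelihood is an integral over the whole hidden path. For hidden \emph{Markov} models, local asymptotic normality and the asymptotic normality of maximum likelihood \cite{BR,BRR,DMR} come from the fact that the hidden chain, conditioned on the data, is again a Markov chain which forgets its starting point; see also \cite{vH}. Our process $X$ is not Markovian, and for $H>\frac12$ it is not even strongly mixing.

We now state our results.

\begin{defi}
Let $p_n(\theta)$ be the density of $(Y_1,\dots,Y_n)$ under $\Prob_\theta$, evaluated at the data. Let $\Theta\subset(0,\infty)^2\times(0,1)\times\R$ be a product of compact intervals with non-empty interior. The maximum likelihood estimator $\widehat\theta_n=(\widehat\vartheta_n,\widehat b_n)$ is any measurable maximizer of $p_n$ over $\Theta$. We set
\[
\varrho_n(H)=n^{\min(\frac12,1-H)},\qquad \varphi_n={\rm diag}\big(n^{-1/2},n^{-1/2},n^{-1/2},\varrho_n(H)^{-1}\big).
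\]
\end{defi}

The following proposition provides the matrix that appears in the limits.

\begin{prop}\label{fisher}
For every $\theta$, the normalized Fisher information $\frac1n\E_\theta[\nabla\log p_n\,(\nabla\log p_n)^\top]$ converges as $n\to\infty$.
\end{prop}

If $H\leq\frac12$, we call the limit $\cI(\theta)$. If $H>\frac12$, we let $\cI_0(\theta)$ be its $3\times3$ block corresponding to $\vartheta$, and we put
\begin{equation}\label{iota}
\cI(\theta)=\begin{pmatrix}\cI_0(\theta)&0\\0&\iota\end{pmatrix},\qquad
\iota=\frac{a^2}{\sigma^2}\,\frac{\Gamma(\frac32-H)}{2H\,\Gamma(3-2H)\,\Gamma(H+\frac12)} .
\end{equation}

\begin{theorem}\label{main}
Let $\theta$ be any interior point of $\Theta$. The following hold under $\Prob_\theta$ as $n\to\infty$.
\begin{enumerate}
\item {\rm[Consistency]} $\widehat\theta_n\to\theta$ almost surely, and $\varphi_n^{-1}(\widehat\theta_n-\theta)$ is bounded in $L^p$ for every $p<\infty$.
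\item {\rm[Local asymptotic normality]} The matrix $\cI(\theta)$ is positive definite. There are functions $\Delta_n$ of $Y_1,\dots,Y_n$ such that $\Delta_n\law\cN(0,\cI(\theta))$ and, uniformly for $h$ in compact subsets of $\R^4$,
\begin{equation}\label{lan}
\log\frac{p_n(\theta+\varphi_nh)}{p_n(\theta)}=h\cdot\Delta_n-\frac12h^\top\cI(\theta)h+o_\Prob(1).
\end{equation}
\item {\rm[Fluctuations]} We have
\begin{equation}\label{eff}
\varphi_n^{-1}(\widehat\theta_n-\theta)=\cI(\theta)^{-1}\Delta_n+o_\Prob(1).
\end{equation}
In particular, with convergence of all moments:
\begin{itemize}
\item {\rm(Case $H\leq\frac12$)} $\ \sqrt n\,(\widehat\theta_n-\theta)\law\cN(0,\cI(\theta)^{-1})$.
\item {\rm(Case $H>\frac12$)} $\ \big(\sqrt n\,(\widehat\vartheta_n-\vartheta),\,n^{1-H}(\widehat b_n-b)\big)\law\cN(0,\cI_0(\theta)^{-1})\otimes\cN(0,\iota^{-1})$.
\end{itemize}
\item {\rm[Likelihood ratio]} If $\Theta_H$ is the set of points of $\Theta$ having the true Hurst index, then $2\log\big(\sup_\Theta p_n/\sup_{\Theta_H}p_n\big)\law\chi^2_1$.
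\end{enumerate}
\end{theorem}

By (\ref{lan}) and (\ref{eff}), $\widehat\theta_n$ is regular and attains the H\'ajek--Le Cam convolution and local minimax bounds \cite[Chapter 8]{vdV}. The Rosenblatt limit and the slow rate found in \cite{NT} for $H>\frac34$ disappear, although we observe much less. For $H>\frac12$, the variance $\iota^{-1}$ is that of the maximum likelihood estimator of $b$ computed from a continuous record of $X$ \cite{TXY}, so hiding the volatility costs nothing for its level. The other non-zero entries of $\cI(\theta)$ are not explicit. Point 4 does not need them: it gives confidence sets for $H$, and a test of the Markovian model $H=\frac12$ against both roughness and long memory.

The main step is Theorem \ref{general}, which proves local asymptotic normality for a general class of hidden long-memory models. For $H>\frac12$, the hidden sequence conditioned on the data is a one-dimensional spin system with couplings of order $|k|^{-2H}$. In this range phase transitions are possible \cite{Dyson}. We exclude them by observing that two samples of the conditional law have nearly the same large-scale averages, because the data reveal these averages. Exchanging the two samples on an interval therefore costs a bounded energy. The principle that bounded boundary energy forces uniqueness comes from Bricmont, Lebowitz and Pfister \cite{BLP}, and exchanges of two copies are used in \cite{vdB}. The passage from complete to incomplete data follows Le Cam and Yang \cite{LY}, and the treatment of $\widehat\theta_n$ follows Ibragimov and Has'minskii \cite{IH}.

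We do not treat a drift in the price, a correlation between $W$ and $B^H$, or the Hermite noises of order $q\geq2$ studied in \cite{NT,CKM}. Theorem \ref{general} allows non-Gaussian signals, but for even $q$ its assumption (A3) fails by symmetry.

Section 2 gathers the tools. Section 3 contains the general theorem and the proof of Proposition \ref{fisher}. Consistency is proved in Section 4, and the remaining parts of Theorem \ref{main} in Section 5.

\section{Preliminaries}

We write $\|\cdot\|_p$ for the norm of $L^p(\Omega)$, and $C$ for constants that may change from line to line.

\subsection{The fractional Vasicek process}

The process $X$ is Gaussian with mean $b$ and covariance $\gamma(t)=\int_\R e^{i\lambda t}f_\vartheta(\lambda)d\lambda$, where
\[
f_\vartheta(\lambda)=\frac{\sigma^2\Gamma(2H+1)\sin(\pi H)}{2\pi}\,\frac{|\lambda|^{1-2H}}{a^2+\lambda^2},
\]
see \cite{CKMa}. Equivalently, $\gamma(t)=\frac{\sigma^2a}{4}\int_\R e^{-a|s|}(|t+s|^{2H}-|t|^{2H})ds$. Taylor's formula on $\{|s|\leq t/2\}$ gives, as $t\to\infty$,
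\begin{equation}\label{expan}
\gamma(t)=c_1t^{2H-2}+c_2t^{2H-4}+O(t^{2H-5}),
\end{equation}
with $c_1=\sigma^2a^{-2}H(2H-1)$ and $c_2=c_1a^{-2}(2H-2)(2H-3)$. This expansion is uniform on $\Theta$, and it can be differentiated once in $\vartheta$ with the same remainder. For $H=\frac12$ we have $\gamma(t)=\frac{\sigma^2}{2a}e^{-a|t|}$.

For a fixed $c\geq1$, let $\bar\gamma(j)=\sup_{|t-j|\leq c}|\gamma(t)|$. Since $c_1$ contains the factor $2H-1$, we have, uniformly on $\Theta$,
\begin{equation}\label{sumgamma}
\sum_{k,l=1}^n\bar\gamma(k-l)\leq C(n+n^{2H})\leq C\,n^2/\varrho_n(H)^2 .
\end{equation}

\subsection{Gaussian estimates}

Let $D$ be the Malliavin derivative and $\mathbf e_t=DX_t$, so that $\langle\mathbf e_s,\mathbf e_t\rangle=\gamma(t-s)$. Iterating the $L^p$ Poincar\'e inequality for Hilbert-valued functionals \cite[Section 1.5]{Nualart} gives, for $p\geq2$ and $j\geq1$,
\begin{equation}\label{poinc}
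\|F-\E F\|_p\leq C_{p,j}\Big(\sum_{i=1}^{j-1}\big\|\E[D^iF]\big\|+\big\|\,\|D^jF\|\,\big\|_p\Big).
\end{equation}

For a path $x$, set $\mathsf V_k(x)=\log\int_{k-1}^ke^{x_t}dt$, and let $\pi_x$ be the probability density on $[k-1,k]$ proportional to $e^{x}$. Then
\[
\mathsf V_k'(x)z=\int z\,\pi_x,\qquad \mathsf V_k''(x)(z,z')=\int zz'\pi_x-\int z\,\pi_x\int z'\pi_x .
\]
In particular $\mathsf V_k$ is $1$-Lipschitz for the uniform norm, and $\mathsf V_k''(x)$ is a signed measure of total variation at most $2$. By Jensen's inequality, $\pi_x(t)\leq\exp(x_t-\int_{k-1}^kx_sds)$. Let now $x,z,z'$ be Gaussian processes, and write $[z]=\sup_{k-1\leq t\leq k}\|z_t\|_2$. H\"older's inequality gives
\begin{equation}\label{calc}
\|\mathsf V_k'(x)z\|_p\leq C[z],\qquad\|\mathsf V_k''(x)(z,z')\|_p\leq C[z][z'],
\end{equation}
where $C$ depends only on $p$ and on a bound for $[x]$.

\subsection{Fractionally integrated noise}\label{sec:M}

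For $d\in[0,\frac12)$, let $M=(M_k)_{k\in\Z}$ be the centered stationary Gaussian sequence with spectral density $(2\pi)^{-1}|2\sin(\lambda/2)|^{-2d}$. It is i.i.d.\ when $d=0$. Its covariances are $O(|k|^{2d-1})$, and $\|M_1+\dots+M_n\|_2\leq Cn^{d+1/2}$.

Let $Q_j=Q_{-j}$ be the Fourier coefficients of $|2\sin(\lambda/2)|^{2d}$. Their classical expression \cite{Hosking} can be written as a Beta integral:
\begin{equation}\label{Q}
Q_j=-\frac{\sin(\pi d)}{\pi}\int_0^1x^{j-d-1}(1-x)^{2d}dx,\qquad j\geq1 .
\end{equation}
They are summable, and $\sum_lQ_{k-l}M_l$ has covariance $\mathbf 1_{\{j=k\}}$ with $M_j$. Hence, for a finite set $B\subset\Z$, the conditional density of $M_B=(M_k)_{k\in B}$ given $M_{B^c}$ is proportional to
\begin{equation}\label{gibbs}
\exp\Big(-\frac12\sum_{k,l\in B}Q_{k-l}M_kM_l-\sum_{k\in B,\,l\notin B}Q_{k-l}M_kM_l\Big).
\end{equation}

\subsection{Two known results}

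Let the $\epsilon_k$ be i.i.d.\ with a $C^1$ density $e^{-\psi}$ such that $j_\psi=\E[\psi'(\epsilon_0)^2]<\infty$. If real numbers $\delta_{k,n}$ satisfy $\max_{k\leq n}|\delta_{k,n}|\to0$ and $\sum_{k\leq n}\delta_{k,n}^2\to s^2$, then
\begin{equation}\label{hajek}
\sum_{k=1}^n\big(\psi(\epsilon_k)-\psi(\epsilon_k-\delta_{k,n})\big)=\sum_{k=1}^n\delta_{k,n}\psi'(\epsilon_k)-\frac12j_\psi s^2+o_\Prob(1),
\end{equation}
and the sum on the right converges in law to $\cN(0,j_\psi s^2)$; see \cite[Chapter VI]{HS}.

For $H>\frac12$, let $w_H(t)=(t(1-t))^{1/2-H}/\big(2H\Gamma(\frac32-H)\Gamma(H+\frac12)\big)$. By \cite{NVV},
\begin{equation}\label{nvv}
{\rm Cov}\Big(B^H_t,\int_0^1w_H\,dB^H\Big)=t\quad(0\leq t\leq1),\qquad{\rm Var}\Big(\int_0^1w_H\,dB^H\Big)=\frac{\sigma^2\iota}{a^2}.
\end{equation}

\section{Hidden long-memory models and proof of Proposition \ref{fisher}}

\subsection{A general theorem}

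Let $M$ be as in Section \ref{sec:M}. Let $(\zeta_k)$ be i.i.d.\ with values in a Polish space, and let $(\epsilon_k)$ be i.i.d.\ with density $e^{-\psi}$, the three sequences being independent. Put $\omega_k=(M_k,\zeta_k)$. We consider observations
\[
Y_k=V_k^{\theta}+\epsilon_k,\qquad V_k^\theta=v_\theta\big((\omega_{k+l})_{l\in\Z}\big),
\]
where $v_\theta$ is measurable and $\theta$ is a finite-dimensional parameter. We fix the true value $\theta$, drop it from the notation, and assume the following for some $\eta\in(0,\frac12)$.

\begin{itemize}
\item[(A1)] $\psi$ is $C^2$, $|\psi''|\leq C(1+|\psi'|)$, and $\psi'(\epsilon_0)$ has moments of all orders.
\item[(A2)] $\theta'\mapsto V_0^{\theta'}$ is differentiable in $L^2$ at $\theta$, with derivative $\dot V_0$. Both $V_0$ and $\dot V_0$ are in $L^4$. For $m\geq1$ and $\mathcal F_m=\sigma(\omega_l:|l|<m)$,
\[
\|V_0-\E[V_0|\mathcal F_m]\|_4\leq Cm^{-\frac12-\eta},\qquad\|\dot V_0-\E[\dot V_0|\mathcal F_m]\|_2\leq Cm^{-\eta}.
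\]
\item[(A3)] If $d>0$, there is a function $g$ such that $\|\sum_{k=1}^n(M_k-g(Y_k))\|_2\leq Cn^{d+\frac12-\eta}$ for all $n$.
\end{itemize}

Assumption (A3) says that the data reveal the large-scale averages of $M$. The normalized score of the observations is
\[
\Sigma_n=\frac1{\sqrt n}\,\E\Big[\sum_{k=1}^n\dot V_k\,\psi'(\epsilon_k)\,\Big|\,Y_1,\dots,Y_n\Big].
\]

\begin{theorem}\label{general}
Assume {\rm(A1)--(A3)}. Then $\E[\Sigma_n\Sigma_n^\top]$ converges to a matrix $I$.

Moreover, fix a vector $u$ and $\tau\geq0$. Let $\xi_n\sim\cN(0,\tau^2)$ and $\delta_{k,n}$ be functions of $\omega$, put $\bar\xi_n=\E[\xi_n|Y_1,\dots,Y_n]$, and suppose that
\begin{equation}\label{alt}
\|\xi_n-\bar\xi_n\|_2\to0,\qquad\sum_{k=1}^n\big\|\delta_{k,n}-n^{-1/2}u\cdot\dot V_k\big\|_2^2\to0 .
\end{equation}
Let $P_n$ be the law of $(Y_k)_{1\leq k\leq n}$, and $P_n'$ the law of $(Y_k+\delta_{k,n})_{1\leq k\leq n}$ under $e^{\xi_n-\tau^2/2}\,\Prob$. Then, under $P_n$,
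\[
\log\frac{dP_n'}{dP_n}=u\cdot\Sigma_n+\bar\xi_n-\frac12(u^\top Iu+\tau^2)+o_\Prob(1),\qquad u\cdot\Sigma_n+\bar\xi_n\law\cN(0,u^\top Iu+\tau^2).
\]
\end{theorem}

The choice $\xi_n=0$, $\delta_{k,n}=V_k^{\theta+u/\sqrt n}-V_k$ gives local asymptotic normality at rate $\sqrt n$. The variable $\xi_n$ will be used for the level $b$.

\subsection{The conditional law forgets its boundary}

In Sections 3.2--3.4, intervals are finite intervals of $\Z$. We write $B^r$ for the interval $B$ enlarged by $r$ sites at each end, and
\[
\cO_B=\sigma(Y_\Z,\omega_{B^c}).
\]

\begin{lemma}\label{swap}
Let $B\subset A$ be intervals, and let $F$ be $\sigma(Y_A,\omega_B)$-measurable with $|F|\leq1$.
\begin{itemize}
\item[(i)] If $r\geq1$ and $B^r\subset A$, then $\|\E[F|\cO_B]-\E[F|Y_A,\omega_{B^r\setminus B}]\|_2\leq Cr^{-\eta/4}$.
\item[(ii)] For each $\varepsilon>0$ there is $\varepsilon'>0$ such that $\|F-\E[F|\cO_B]\|_2\leq\varepsilon'$ implies $\|F-\E[F|Y_A]\|_2\leq\varepsilon$.
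\end{itemize}
Neither $C$ nor $\varepsilon'$ depends on $A$, $B$ or $F$.
\end{lemma}
{\it Proof}. Let $r\geq0$ be such that $B^r\subset A$, and put $\cG=\sigma(Y_A,\omega_{B^r\setminus B})$.

\medskip
\underline{Step 1: cutting the observations}. Set $\tilde V_k=\E[V_k|\omega_{B^r}]$ for $k\in B^{\lfloor r/2\rfloor}$, and $\tilde V_k=\E[V_k|\omega_{B^c}]$ for the other $k\in\Z$. By (A2), $s^2=\sum_{k\in\Z}(V_k-\tilde V_k)^2$ satisfies
\[
\E[s^2]\leq C\sum_{m>r/2}m^{-1-2\eta}\leq C(1+r)^{-2\eta}.
\]
Let $\tilde\Prob$ be the law of $(\omega,Y_\Z)$ in the model $Y_k=\tilde V_k+\epsilon_k$. By (A1) and Gronwall's lemma, $|\psi''(y+\delta)|\leq Ce^{C|\delta|}(1+|\psi'(y)|)$. Since $\E[\psi'(\epsilon_0)]=0$, this gives $\E[\psi(\epsilon_0+\delta)-\psi(\epsilon_0)]\leq C\delta^2e^{C|\delta|}$. Thus, given $\omega$, both relative entropies between $\Prob$ and $\tilde\Prob$ are at most $Cs^2e^{Cs}$. Pinsker's inequality on $\{s\leq1\}$ yields
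\begin{equation}\label{tv}
\|\Prob-\tilde\Prob\|_{\rm TV}\leq C\,\E[s]\leq C(1+r)^{-\eta}.
\end{equation}
Next, apply the inequality $\mu(E)\log(1/\nu(E))\leq{\rm Ent}(\mu|\nu)+\log2$ to the two laws conditioned on $\{s\leq T\}$, with $T$ large. It shows that $\Prob$ and $\tilde\Prob$ are mutually contiguous along any sequence of choices of $B$ and $r$.

\medskip
\underline{Step 2: exchanging two copies}. Under $\tilde\Prob$, only the observations in $B^{\lfloor r/2\rfloor}$ involve $\omega_B$. By (\ref{gibbs}) and Bayes' formula, the law of $\omega_B$ given $\cO_B$ is proportional to
\[
\exp\Big(-\sum_{k\in B,\,l\notin B^r}Q_{k-l}M_kM_l\Big)\,\nu_{\cG}(d\omega_B),
\]
where the measure $\nu_\cG$ is $\cG$-measurable. So, given $\cG$, the joint law of $\omega_B$ and of the remaining variables is this exponential times a product measure.

Take two copies $(\omega,Y)$ and $(\omega',Y')$ of law $\tilde\Prob$ which share $(Y_A,\omega_{B^r\setminus B})$ and are conditionally independent given these variables. A prime denotes a quantity computed in the second copy. By the above, exchanging $\omega_B$ and $\omega'_B$ multiplies the joint law of the two copies by $e^{\cE}$, where
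\[
\cE=\sum_{k\in B,\,l\notin B^r}Q_{k-l}(M_k-M'_k)(M_l-M'_l).
\]
The exchange turns $\cE$ into $-\cE$.

\medskip
\underline{Step 3: the energy}. We claim that
\begin{equation}\label{energy}
|\cE|\leq\Xi+\Xi',\qquad\E[\Xi]\leq C(1+r)^{-\eta},
\end{equation}
for some function $\Xi\geq0$ of a single copy, the expectation being under $\Prob$. If $d=0$, then $\cE=0$. Suppose $d>0$. We treat the indices $l$ to the right of $B^r$; those to the left are handled in the same way. With $t=\max B$ and $0<x<1$, put
\[
\alpha(x)=\sum_{i=0}^{|B|-1}x^i\big(M_{t-i}-g(Y_{t-i})\big),\qquad\beta(x)=\sum_{j\geq0}x^jM_{t+r+1+j}.
\]
The two copies share $Y_B$, so the terms in $g$ cancel in $\alpha-\alpha'$. By (\ref{Q}), the part of $\cE$ under consideration is
\[
-\frac{\sin(\pi d)}\pi\int_0^1x^{r-d}(1-x)^{2d}\,(\alpha-\alpha')(x)\,(\beta-\beta')(x)\,dx .
\]
Its modulus is at most $\Xi_++\Xi_+'$, where
\[
\Xi_+=\int_0^1x^{r-d}(1-x)^{2d}\big((1-x)^{-\eta}\alpha(x)^2+(1-x)^{\eta}\beta(x)^2\big)dx .
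\]
Summation by parts and (A3) give $\|\alpha(x)\|_2\leq C(1-x)^{\eta-d-1/2}$ and $\|\beta(x)\|_2\leq C(1-x)^{-d-1/2}$. Hence $\E[\Xi_+]\leq C\int_0^1x^{r-d}(1-x)^{\eta-1}dx\leq C(1+r)^{-\eta}$, and (\ref{energy}) follows.

\medskip
\underline{Step 4: proof of (i)}. Let $G=\tilde\E[F|\cO_B]$. The exchange turns $FG$ into $F'G$. Therefore, by (\ref{energy}) and (\ref{tv}),
\[
\tilde\E\big[(G-\tilde\E[F|\cG])^2\big]=\tilde\E[FG]-\tilde\E[F'G]\leq2\,\tilde\E[(1-e^\cE)_+]\leq4\,\tilde\E[1\wedge\Xi]\leq Cr^{-\eta}.
\]
For any $\sigma$-field $\mathcal H$, testing against the sign of the difference shows that
\[
\E\big|\E[F|\mathcal H]-\tilde\E[F|\mathcal H]\big|\leq C\|\Prob-\tilde\Prob\|_{\rm TV}.
\]
Using (\ref{tv}) again, we get $\|\E[F|\cO_B]-\E[F|\cG]\|_1\leq Cr^{-\eta/2}$. This difference is bounded by $2$, so (i) follows.

\medskip
\underline{Step 5: proof of (ii)}. Take $r=0$. Consider any sequence of triples $(A,B,F)$ along which $F-G\to0$ in $L^2(\Prob)$, where now $G=\E[F|\cO_B]$. By contiguity and (\ref{energy}), under $\tilde\Prob$ we have $F-G\to0$ in probability, and $\cE$ is tight. For $c,T>0$, the exchange gives
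\[
\tilde\Prob(|F'-G|>c)\leq e^T\,\tilde\Prob(|F-G|>c)+\tilde\Prob(|\cE|>T).
\]
Hence $F-F'\to0$ in probability. Averaging over the second copy, $F-\tilde\E[F|Y_A]\to0$ in $\tilde\Prob$-probability, and so in $\Prob$-probability. Thus the distance in $L^2(\Prob)$ from $F$ to the functions of $Y_A$ tends to zero.\qed

\begin{prop}\label{forget}
There is a function $\varepsilon(L)$, tending to $0$ as $L\to\infty$, with the following property. If $B^L\subset A$ and $F$ is $\sigma(Y_A,\omega_B)$-measurable with $|F|\leq1$, then
\[
\|\E[F|\cO_A]-\E[F|Y_A]\|_2\leq\varepsilon(L).
\]
\end{prop}
{\it Proof}. Let $r=\lfloor\sqrt L\rfloor$, $B_j=B^{jr}$ and $G_j=\E[F|\cO_{B_j}]$ for $0\leq j\leq r$. The $\sigma$-fields $\cO_{B_j}$ decrease, so the increments of $(G_j)$ are orthogonal. Hence $\|G_j-G_{j+1}\|_2^2\leq1/r$ for some $j<r$. Put $\phi=\E[F|Y_A,\omega_{B_{j+1}\setminus B_j}]$. Lemma \ref{swap}(i) gives $\|G_j-\phi\|_2\leq Cr^{-\eta/4}$.

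Thus $\phi$ is $\sigma(Y_A,\omega_{B_{j+1}})$-measurable and close to the $\cO_{B_{j+1}}$-measurable variable $G_{j+1}$. By Lemma \ref{swap}(ii), it is close to $\E[\phi|Y_A]=\E[F|Y_A]$. Consequently $\|G_j-\E[F|Y_A]\|_2\to0$ as $L\to\infty$, uniformly in $A,B,F$. It remains to condition on $\cO_A\subset\cO_{B_j}$.\qed

Truncating a variable $F$ at level $T$ changes it by at most $\|F\|_4^2/T$ in $L^2$. So Lemma \ref{swap}(i) and Proposition \ref{forget} extend to $F\in L^4$, with the respective bounds
\begin{equation}\label{L4}
C\|F\|_4\,r^{-\eta/8}\qquad\mbox{and}\qquad C\|F\|_4\,\varepsilon(L)^{1/2}.
\end{equation}

\subsection{A conditional central limit theorem}

Fix $u$ and put $S_A=\sum_{k\in A}(u\cdot\dot V_k)\psi'(\epsilon_k)$. Given $\omega$, the terms are independent and centered. Hence
\[
\E[S_A^2]=J|A|\quad\mbox{with }J=j_\psi\E[(u\cdot\dot V_0)^2],\qquad\|S_A\|_4\leq C|A|^{1/2}.
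\]

\begin{lemma}\label{local}
For an interval $A$, let $\bar S_A=\E[S_A|Y_A,\omega_A]$. Then $\|S_A-\bar S_A\|_2\leq C|A|^{(1-\eta)/2}$. Moreover, as $|A|\to\infty$,
\begin{equation}\label{scoreloc}
\|\E[S_A|\cO_A]-\E[S_A|Y_A]\|_2=o(|A|^{1/2}).
\end{equation}
\end{lemma}
{\it Proof}. For $k\in A$, let $m_k$ be the distance from $k$ to $A^c$. First replace $\dot V_k$ by $\E[\dot V_k|\omega_A]$. The errors are orthogonal, so their sum has norm at most $C(\sum_km_k^{-2\eta})^{1/2}\leq C|A|^{1/2-\eta}$.

Next let $\psi_k'$ be $\psi'$ truncated at the levels $\pm m_k^{\eta/2}$. By (A1), $\psi_k'$ is Lipschitz with constant $Cm_k^{\eta/2}$, and $\|\psi'(\epsilon_k)-\psi_k'(\epsilon_k)\|_4\leq C/m_k$. By (A2),
\[
\big\|\psi'(\epsilon_k)-\psi_k'\big(Y_k-\E[V_k|\omega_A]\big)\big\|_4\leq Cm_k^{-(1+\eta)/2}.
\]
This second replacement costs at most $C\sum_km_k^{-(1+\eta)/2}\leq C|A|^{(1-\eta)/2}$ in $L^2$. It produces a function of $(Y_A,\omega_A)$, which proves the first assertion.

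Now let $B$ be $A$ with $\lfloor|A|^{1/2}\rfloor$ sites removed at each end. Then
\begin{equation}\label{trim}
\|S_A-\bar S_B\|_2=o(|A|^{1/2}),
\end{equation}
and (\ref{scoreloc}) follows from the second bound in (\ref{L4}), applied to $\bar S_B$.\qed

\begin{lemma}\label{variance}
There is a constant $\rho\geq0$ such that $|A|^{-1}{\rm Var}(S_A|Y_A)\to\rho$ in $L^1$ as the length of the interval $A$ tends to infinity.
\end{lemma}
{\it Proof}. Put $R_A=S_A-\E[S_A|\cO_A]$ and $v_A=|A|^{-1}\E[R_A^2|Y_\Z]$. By (\ref{scoreloc}), it suffices to prove that $v_A$ converges in $L^1$ to a constant.

\medskip
\underline{Approximate superadditivity}. Let $\delta=\eta/100$, let $\ell$ be large, and let $N$ be an interval of length $n\in[\ell^{1+\delta},\ell^{1+3\delta}]$. Put $r=\lceil\sqrt\ell\rceil$ and $K=\lfloor n/(\ell+r)\rfloor$. Place in $N$ intervals $A_1,\dots,A_K$ of length $\ell$, separated by gaps of $r$ sites. Then $K\leq\ell^{3\delta}$ and $1-C\ell^{-\delta}\leq K\ell/n\leq1$.

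We claim that $R_N-R_{A_i}$, and $R_{A_j}$ for $j\neq i$, lie within $C\ell^{1/2-\eta/16}$ of $L^2(\cO_{A_i})$. The first variable differs from $S_{N\setminus A_i}$ by an $\cO_{A_i}$-measurable one, and Lemma \ref{local} applies to the two intervals forming $N\setminus A_i$. In the second, replace $S_{A_j}$ by $\bar S_{A_j}$. By the first bound in (\ref{L4}), $\E[\bar S_{A_j}|\cO_{A_j}]$ is within $C\ell^{1/2}r^{-\eta/8}$ of a function of $(Y_\Z,\omega_{A_j^r})$, and $A_j^r$ does not meet $A_i$. This proves the claim.

Since $\E[R_{A_i}|\cO_{A_i}]=0$, it follows that $\E[(R_N-R_{A_i})R_{A_i}|Y_\Z]$ and $\E[R_{A_j}R_{A_i}|Y_\Z]$ have $L^1$ norm at most $C\ell^{1-\eta/16}$. We insert these bounds in the inequality
\[
R_N^2\geq2R_N\sum_iR_{A_i}-\Big(\sum_iR_{A_i}\Big)^2.
\]
As $K^2\ell^{1-\eta/16}/n\leq\ell^{-\delta}$, we obtain
\begin{equation}\label{super}
\E\Big[\Big(\frac1K\sum_{i=1}^Kv_{A_i}-v_N\Big)_+\Big]\leq C\ell^{-\delta}.
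\end{equation}

\underline{Iteration}. Fix $\ell$ large, and let $N$ have any length $n\geq\ell^{1+\delta}$. Set $n_0=n$, and $n_{j+1}=\lfloor n_j^{1/(1+\delta)}\rfloor$ as long as $n_j>\ell^{1+3\delta}$. The last of these lengths lies in $[\ell^{1+\delta},\ell^{1+3\delta}]$, and we follow it by $\ell$. Inequality (\ref{super}) applies to each pair of consecutive lengths. Each length is at least twice the next, so the errors add up to at most $C\ell^{-\delta}$.

Thus, up to this error in $L^1$, $v_N$ dominates an average of distinct translates of $v_{[1,\ell]}$, whose number tends to infinity with $n$. The sequence $(\omega,\epsilon)$ is mixing in the sense of ergodic theory, so the covariances of these translates tend to zero. The average therefore converges in $L^2$ to $\rho_\ell=\E[v_{[1,\ell]}]$, and
\[
\limsup_{n\to\infty}\E[(\rho_\ell-v_{[1,n]})_+]\leq C\ell^{-\delta}.
\]
This gives $\liminf_n\rho_n\geq\rho_\ell-C\ell^{-\delta}$, so the bounded sequence $(\rho_n)$ has a limit $\rho$. It then gives $\|v_{[1,n]}-\rho_n\|_1=2\E[(\rho_n-v_{[1,n]})_+]\to0$.\qed

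\begin{prop}\label{cclt}
Let $N=\{1,\dots,n\}$ and $T_n=n^{-1/2}(S_N-\E[S_N|Y_N])$. For every $t\in\R$, we have $\E[e^{itT_n}|Y_N]\to e^{-\rho t^2/2}$ in $L^1$.
\end{prop}
{\it Proof}. Fix a large $K$ and split $N$ into intervals $A_1,\dots,A_K$ of lengths $n/K+O(1)$. Let $B_j\subset A_j$ be as in (\ref{trim}), and put $F_j=\exp(it\bar S_{B_j}/\sqrt n)$. For $l\neq j$, the variable $F_l$ is $\cO_{A_j}$-measurable. Conditioning on $\cO_{A_1},\dots,\cO_{A_K}$ in turn and using Proposition \ref{forget}, we get
\[
\E\Big[\prod_jF_j\Big|Y_N\Big]=\prod_j\E[F_j|Y_{A_j}]+o(1)\quad\mbox{in }L^1 .
\]
Also, (\ref{scoreloc}) gives $\E[S_N|Y_N]=\sum_j\E[S_{A_j}|Y_{A_j}]+o(\sqrt n)$ in $L^2$. Together with (\ref{trim}), this yields
\[
\E[e^{itT_n}|Y_N]=\prod_{j=1}^K\E\Big[\exp\Big(\frac{it}{\sqrt n}\big(S_{A_j}-\E[S_{A_j}|Y_{A_j}]\big)\Big)\Big|Y_{A_j}\Big]+o(1).
\]
By Taylor's formula and Lemma \ref{variance}, each factor is within $CK^{-3/2}+o(1)$ of $1-\rho t^2/(2K)$ in $L^1$. All factors have modulus at most one, so the product is within $CK^{-1/2}+o(1)$ of $(1-\rho t^2/(2K))^K$. Let $n\to\infty$ and then $K\to\infty$.\qed

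\subsection{Proof of Theorem \ref{general}}

We have $S_N/\sqrt n=u\cdot\Sigma_n+T_n$. Lemma \ref{variance} gives $\E[(u\cdot\Sigma_n)^2]\to J-\rho$ for every $u$. So $I$ exists, and $u^\top Iu=J-\rho$.

The likelihood ratio of the complete data $(\omega,Y_N)$ is
\[
\mathcal L_n=\exp\Big(\xi_n-\frac{\tau^2}2+\sum_{k=1}^n\big(\psi(\epsilon_k)-\psi(\epsilon_k-\delta_{k,n})\big)\Big),
\]
and $dP_n'/dP_n=\E[\mathcal L_n|Y_N]$. By (\ref{alt}) and the ergodic theorem, $\max_k|\delta_{k,n}|\to0$ and $j_\psi\sum_k\delta_{k,n}^2\to J$ in probability. We apply (\ref{hajek}) conditionally on $\omega$ and find
\begin{equation}\label{complete}
\log\mathcal L_n=\frac{S_N}{\sqrt n}+\xi_n-\frac{J+\tau^2}2+o_\Prob(1),\qquad\frac{S_N}{\sqrt n}+\xi_n\law\cN(0,J+\tau^2).
\end{equation}
Put $G_n=u\cdot\Sigma_n+\bar\xi_n$. Proposition \ref{cclt} gives
\[
\E\big[e^{it(S_N/\sqrt n+\xi_n)}\big]=\E[e^{itG_n}]\,e^{-\rho t^2/2}+o(1),
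\]
whence $G_n\law\cN(0,J-\rho+\tau^2)$.

Let $\Lambda_n=G_n-\frac12(J-\rho+\tau^2)$. This sequence is tight and $Y_N$-measurable, and $\log\mathcal L_n=\Lambda_n+T_n-\rho/2+o_\Prob(1)$. For $c>0$, Proposition \ref{cclt} therefore implies
\[
\E[\mathcal L_n\wedge c\,|Y_N]=h_c(\Lambda_n)+o_\Prob(1),\qquad h_c(x)=\E\big[e^{x+\sqrt\rho\,\cN(0,1)-\rho/2}\wedge c\big].
\]
As $c\to\infty$, $h_c(x)\to e^x$ locally uniformly. Finally, $\mathcal L_n$ has mean one and, by (\ref{complete}), converges in law to a variable of mean one. It is thus uniformly integrable, and $\E[\mathcal L_n|Y_N]=e^{\Lambda_n}+o_\Prob(1)$. Taking logarithms ends the proof.\qed

\subsection{Proof of Proposition \ref{fisher}}\label{sec:verif}

We return to (\ref{obs}), fix $\theta$, and check (A1)--(A3) with $d=(H-\frac12)_+$. Here $\psi(y)=\frac12(e^y-y+\log2\pi)$, so $\psi''=\psi'+\frac12$ and (A1) holds.

\medskip
\underline{Representation of $X$}. We separate low and high frequencies, in the spirit of \cite{MST}. Choose smooth even functions $\chi,\tilde\chi$ with $\chi^2+\tilde\chi^2=1$, $\chi=1$ on $[-1,1]$ and $\chi=0$ outside $[-2,2]$. Write $M_k=\int_{-\pi}^\pi e^{ik\lambda}\mathcal Z(d\lambda)$. Let $\widetilde W$ be an independent two-sided Brownian motion, and let $\zeta_k$ be its increments on $[k-1,k]$. For any $\theta'=(\vartheta',b')$, define $\Phi_{\vartheta'}$ and $\kappa_{\vartheta'}$ by their Fourier transforms
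\[
\widehat\Phi_{\vartheta'}(\lambda)=\chi(\lambda)\sqrt{2\pi f_{\vartheta'}(\lambda)}\;|2\sin(\lambda/2)|^{d},\qquad\widehat\kappa_{\vartheta'}(\lambda)=\tilde\chi(\lambda)\sqrt{2\pi f_{\vartheta'}(\lambda)},
\]
and set
\begin{equation}\label{rep}
X^{\theta'}_t=b'+\int_{-\pi}^\pi e^{it\lambda}\widehat\Phi_{\vartheta'}(\lambda)\mathcal Z(d\lambda)+\int_\R\kappa_{\vartheta'}(t-s)\,d\widetilde W_s .
\end{equation}
The two integrals have spectral densities $\chi^2f_{\vartheta'}$ and $\tilde\chi^2f_{\vartheta'}$, so $X^{\theta'}$ has the required law. We put $V_k^{\theta'}=\mathsf V_k(X^{\theta'})$.

The map $\vartheta'\mapsto\sqrt{f_{\vartheta'}}$ is $C^2$ into $L^2(\R)$. Hence $\theta'\mapsto X_t^{\theta'}$ is $C^2$ into $L^2(\Omega)$, uniformly in $t$. By (\ref{calc}), $\theta'\mapsto V_k^{\theta'}$ is $C^1$ into every $L^p$, and $\dot V_k=\mathsf V_k'(X)\dot X$.

\medskip
\underline{Assumption (A2)}. All $\lambda$-derivatives of $\widehat\kappa$ and of $\nabla_\vartheta\widehat\kappa$ are square integrable. So the $L^2$ tails of $\kappa$ and $\dot\kappa=\nabla_\vartheta\kappa$ decay faster than any power.

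The function $\widehat\Phi$ is $|\lambda|^{(1/2-H)_+}$ times a smooth function with compact support. Thus $\Phi$ is a Schwartz function if $H\geq\frac12$, and $\Phi(t)=O(|t|^{H-3/2})$ if $H<\frac12$. Differentiation in $\vartheta$ brings at most a factor $\log|\lambda|$, so $\dot\Phi(t)=O(|t|^{-1})$ in all cases.

Expanding in Fourier series, the first integral in (\ref{rep}) and its derivative at $\theta$ are $\sum_kM_k\Phi(t-k)$ and $\sum_kM_k\dot\Phi(t-k)$. For $t\in[-1,0]$, consider the $L^2$ norm of the terms with $|k|\geq m$. For the first series, it decays faster than any power if $H\geq\frac12$, and it is $O(m^{H-1})$ if $H<\frac12$, since $M$ is then i.i.d. For the second series, it is $O(m^{d-1/2})$, by the bound on the covariances of $M$. By (\ref{calc}), these approximations of $X$ and $\dot X$ carry over to $V_0$ and $\dot V_0$. This proves (A2) for small $\eta$.

\medskip
\underline{Assumption (A3)}. Let $H>\frac12$. For a probability density $w$ on $[0,1]$, put
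\[
L_k^w=\int_0^1w(t)(X_{k-1+t}-b)\,dt .
\]
The part of $L_k^w$ coming from $\widetilde W$ has summable covariances. The part coming from $M$ is $\sum_ja_jM_{k-j}$, with rapidly decreasing $a_j$. By Poisson summation, $\sum_ja_j=\widehat\Phi(0)>0$. Hence
\begin{equation}\label{lin}
\Big\|\sum_{k=1}^n\big(L_k^w-\widehat\Phi(0)M_k\big)\Big\|_2\leq C\sqrt n .
\end{equation}
Choose $w(t)=\E[e^{X_t}/\int_0^1e^{X_s}ds]$, so that $\E[D(V_k-L_k^w)]=0$. Inequality (\ref{poinc}) with $j=2$ and (\ref{expan}) give, for small $\eta$,
\[
{\rm Var}\Big(\sum_{k=1}^n(V_k-L_k^w)\Big)\leq C\sum_{k,l=1}^n\bar\gamma(k-l)^2\leq Cn^{2H-2\eta}.
\]
So (A3) holds with $g(y)=(y-\E Y_0)/\widehat\Phi(0)$. Using (\ref{lin}) with $w=1$ as well, we record that
\begin{equation}\label{reduc}
\Big\|\sum_{k=1}^n(Y_k-\E Y_0)-\int_0^n(X_t-b)\,dt\Big\|_2=o(n^H).
\end{equation}

\underline{Conclusion}. The density of the data at a point $y$ is $\E[\prod_ke^{-\psi(y_k-V_k^{\theta'})}]$, and $e^{-\psi}$ is bounded together with its first two derivatives. So $p_n$ is positive and $C^1$, and differentiating gives
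\begin{equation}\label{fisherid}
\nabla\log p_n(\theta)=\sqrt n\,\Sigma_n .
\end{equation}
Proposition \ref{fisher} now follows from Theorem \ref{general}.\qed

\section{Proof of the consistency part in Theorem \ref{main}}

We first construct auxiliary estimators with the right rates. They will supply tests between parameters.

\begin{prop}\label{prelim}
There are estimators $\tilde\vartheta_n$ and $\tilde b_n$ such that, for every $p\geq2$,
\[
\sup_n\,\sup_{\theta\in\Theta}\,\E_\theta\Big[\big|\sqrt n(\tilde\vartheta_n-\vartheta)\big|^p+\big|\varrho_n(H)(\tilde b_n-b)\big|^p\Big]<\infty .
\]
\end{prop}
{\it Proof}. For $k\geq1$ we have $\E[e^{Y_0+Y_k}]=e^{2b+\gamma(0)}\mu_k(\vartheta)$, where
\[
\mu_k(\vartheta)=\int_0^1\!\!\int_0^1e^{\gamma(k+s-t)}ds\,dt .
\]
Put $\beta_k=\mu_k/\mu_1$. As $k\to\infty$, $\mu_k\to1$ and $\nabla\mu_k\to0$.

\medskip
\underline{Identification}. Suppose that $\beta_k(\vartheta)=\beta_k(\vartheta')$ for all $k$. Letting $k\to\infty$, we see that $\mu_1$, and then every $\mu_k$, takes the same value at $\vartheta$ and $\vartheta'$. So $\gamma_\vartheta-\gamma_{\vartheta'}$ vanishes somewhere in each interval $[k-1,k+1]$. If $H\neq\frac12$, the first term of (\ref{expan}) forces $H=H'$ and $\sigma/a=\sigma'/a'$, and the second forces $a=a'$. If $H=\frac12$, then $H'=\frac12$, and the explicit form of $\gamma$ again gives $\vartheta=\vartheta'$.

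Suppose next that $\partial_u\beta_k(\vartheta)=0$ for all $k$, where $\partial_u=u\cdot\nabla$. In the same way, $\partial_u\gamma$ has arbitrarily large zeros. Its leading term is $(\partial_uc_1+2c_1u_H\log t)\,t^{2H-2}$, so $\partial_uc_1=c_1u_H=0$. If $H\neq\frac12$, then $u_H=0$, the next term gives $\partial_uc_2=0$, and so $u=0$. If $H=\frac12$, then $\partial_uc_1=\sigma^2a^{-2}u_H$, so $u_H=0$, and the explicit form of $\gamma$ gives $u=0$.

It follows that there is $k_0$ such that $\beta=(\beta_k)_{k\leq k_0}$ satisfies
\begin{equation}\label{bilip}
|\beta(\vartheta)-\beta(\vartheta')|\geq|\vartheta-\vartheta'|/k_0\qquad\mbox{for all }\theta,\theta'\in\Theta .
\end{equation}
Otherwise, take a violating pair for each $k_0$ and extract a convergent subsequence. Distinct limits contradict the first paragraph, and equal limits contradict the second.

\medskip
\underline{Moment bounds}. For $n>2k_0$ and $k\leq k_0$, let $\mathcal C_k=\sum_{j=1}^{n-k_0}e^{Y_j+Y_{j+k}}$. We claim that, uniformly on $\Theta$,
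\begin{equation}\label{mom}
\|\mathcal C_k-\beta_k\mathcal C_1\|_p\leq C\sqrt n,\qquad\|\mathcal C_1-\E\mathcal C_1\|_p+\Big\|\sum_{j=1}^n(Y_j-\E Y_0)\Big\|_p\leq\frac{Cn}{\varrho_n(H)} .
\end{equation}
Given $X$, each of these sums has $k_0$-dependent terms. So it differs from its conditional mean by $O(\sqrt n)$ in $L^p$, and it suffices to treat the conditional means. The second bound then follows from (\ref{poinc}) with $j=1$ and (\ref{sumgamma}).

For the first bound, write
\[
F=\E[\mathcal C_k-\beta_k\mathcal C_1|X]=\sum_j\int e^{X_{j+s}+X_{j+t}}\,\nu(ds,dt),
\]
where $\nu$ is a finite signed measure on $[-1,k_0]^2$. By the choice of $\beta_k$, the measure $\tilde\nu=\E[e^{X_s+X_t}]\,\nu(ds,dt)$ has total mass zero. In particular $\E F=0$. We have
\[
D^iF=\sum_j\int e^{X_{j+s}+X_{j+t}}(\mathbf e_{j+s}+\mathbf e_{j+t})^{\otimes i}\,\nu(ds,dt).
\]
Choose $i_0$ such that $i_0(2-2H)\geq2$ on $\Theta$. Then $\big\|\,\|D^{i_0}F\|\,\big\|_p^2\leq C\sum_{j,l}\bar\gamma(j-l)^{i_0}\leq Cn$. For $i<i_0$,
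\[
\|\E[D^iF]\|^2=\sum_{j,l}\iint\langle\mathbf e_{j+s}+\mathbf e_{j+t},\mathbf e_{l+s'}+\mathbf e_{l+t'}\rangle^i\,\tilde\nu(ds,dt)\,\tilde\nu(ds',dt').
\]
By (\ref{expan}), the oscillation of the integrand is at most $C(1+|j-l|)^{2H-3}$. Since $\tilde\nu$ has mass zero, the sum is at most $Cn$. Now (\ref{poinc}) completes the proof of (\ref{mom}).

\medskip
\underline{The estimators}. Let $\tilde\vartheta_n$ minimize the distance from $\beta(\vartheta')$ to $(\mathcal C_k/\mathcal C_1)_{k\leq k_0}$ over $\theta'\in\Theta$. By (\ref{mom}), the probability that $\mathcal C_1<\frac12\E\mathcal C_1$ decays faster than any power of $n$. Outside this event, (\ref{bilip}) gives
\[
|\tilde\vartheta_n-\vartheta|\leq\frac Cn\sum_{k\leq k_0}|\mathcal C_k-\beta_k\mathcal C_1|.
\]
As $\Theta$ is bounded, the bound for $\tilde\vartheta_n$ follows. Finally, $\E_\theta Y_0=b+m(\vartheta)$ with $m$ Lipschitz, and we take $\tilde b_n=\frac1n\sum_{j\leq n}Y_j-m(\tilde\vartheta_n)$.\qed

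Fix the true $\theta$. For $h$ in the box $\varphi_n^{-1}(\Theta-\theta)$, let $Z_n(h)=p_n(\theta+\varphi_nh)/p_n(\theta)$. Note that $|h|\leq C\sqrt n$ on this box.

\begin{prop}
For every $p\geq1$, all large $n$ and all $x\geq1$,
\begin{eqnarray}
\E_\theta[Z_n(h)^{1/2}]&\leq&C_p(1+|h|)^{-p},\label{aff}\\
\E_\theta\big[|\nabla Z_n^{1/6}(h)|^6\big]&\leq&C(1+|h|)^{24},\label{grad}\\
\Prob_\theta\Big(\sup_{|h|>x}Z_n(h)\geq1\Big)&\leq&C_p\,x^{-p}.\label{tail}
\end{eqnarray}
\end{prop}
{\it Proof}. Write $h=(u,v)\in\R^3\times\R$ and $\theta'=\theta+\varphi_nh$.

\medskip
\underline{First bound}. We may assume that $|h|$ is large. For any event $E$ determined by the data, the Cauchy--Schwarz inequality gives
\[
\E_\theta[Z_n(h)^{1/2}]\leq\Prob_\theta(E)^{1/2}+\Prob_{\theta'}(E^c)^{1/2}.
\]
If $|u|\geq|h|^{1/2}$, take $E=\{|\tilde\vartheta_n-\vartheta|>\frac12|\vartheta'-\vartheta|\}$. Otherwise $|v|\geq|h|/2$ and $|H'-H|\leq Cn^{-1/4}$, so $\varrho_n(H')$ and $\varrho_n(H)$ are comparable. We then take $E=\{|\tilde b_n-b|>\frac12|b'-b|\}$. In both cases, Proposition \ref{prelim} gives (\ref{aff}).

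\medskip
\underline{Second bound}. The left side of (\ref{grad}) equals $6^{-6}\,\E_{\theta'}|\varphi_n\nabla\log p_n(\theta')|^6$. By (\ref{fisherid}) at $\theta'$ and Burkholder's inequality, the score is $O(\sqrt n)$ in $L^6(\Prob_{\theta'})$, uniformly on $\Theta$.

For the last coordinate there is a second estimate. Adding $c\,\chi(\cdot/n)$ to $X$ has the same effect on the data as adding $c$ to $b'$. The function $\chi(\cdot/n)$ belongs to the Cameron--Martin space of $X$, with squared norm
\[
\frac1{4\pi^2}\int_\R\frac{n^2|\widehat\chi(n\lambda)|^2}{f_{\vartheta'}(\lambda)}\,d\lambda\leq Cn^{2-2H'}.
\]
So $\partial_b\log p_n(\theta')$ is the conditional expectation of a centered Gaussian variable with this variance. The two estimates together bound its $L^6$ norm by $C\varrho_n(H')$. Finally,
\[
\varrho_n(H')/\varrho_n(H)\leq n^{|H'-H|}\leq C(1+|h|)^4,
\]
as one sees by separating the cases $|u|\leq n^{1/4}$ and $|u|>n^{1/4}$. This proves (\ref{grad}).

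\medskip
\underline{Third bound}. Cover the box, with bounded overlap, by unit cubes $\mathcal K$ contained in it. The Gagliardo--Nirenberg inequality in dimension four gives
\[
\sup_{\mathcal K}Z_n^{1/6}\leq C\,\|Z_n^{1/6}\|_{W^{1,6}(\mathcal K)}^{4/5}\,\|Z_n^{1/6}\|_{L^3(\mathcal K)}^{1/5}.
\]
By H\"older's inequality, (\ref{aff}), (\ref{grad}) and $\E_\theta Z_n=1$, the expectation of the left side decays faster than any power of the distance from $\mathcal K$ to the origin. Markov's inequality and a sum over the cubes give (\ref{tail}).\qed

Since $\widehat h_n=\varphi_n^{-1}(\widehat\theta_n-\theta)$ satisfies $Z_n(\widehat h_n)\geq Z_n(0)=1$, (\ref{tail}) shows that $\widehat h_n$ is bounded in every $L^p$. The entries of $\varphi_n$ decay like powers of $n$, so the Borel--Cantelli lemma gives $\widehat\theta_n\to\theta$ almost surely. This proves point 1 of Theorem \ref{main}.

\section{Proof of the fluctuation part in Theorem \ref{main}}

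We first prove (\ref{lan}) for fixed $h=(u,v)$, using the representation (\ref{rep}).

\medskip
\underline{Case $H\leq\frac12$}. Here (\ref{lan}) is Theorem \ref{general} with $\xi_n=0$, and $\Delta_n=\Sigma_n$.

\medskip
\underline{Case $H>\frac12$}. The identity $\sigma B^H_t=X_t-X_0+a\int_0^t(X_s-b)ds$ recovers the driving fractional Brownian motion. Set
\[
\xi_n^0=\frac a\sigma\,n^{-H}\int_0^nw_H(t/n)\,dB_t^H .
\]
By (\ref{nvv}) and self-similarity, $\xi_n^0\sim\cN(0,\iota)$, and ${\rm Cov}(\sigma B^H_t,\xi_n^0)=an^{H-1}t$ for $0\leq t\leq n$. Hence $m_n(t)={\rm Cov}(X_t,\xi_n^0)$ solves a linear differential equation, which gives
\begin{equation}\label{mn}
m_n(t)=n^{H-1}+e^{-at}\big(m_n(0)-n^{H-1}\big),\qquad0\leq t\leq n .
\end{equation}

Approximate $w_H$ by step functions. By self-similarity, $\xi_n^0$ is then approximated in $L^2$, uniformly in $n$, by fixed linear combinations of variables $n^{-H}B^H_{nt}$ with $t\in[0,1]$. By (\ref{reduc}), each such variable is within $o(1)$ of a function of $Y_1,\dots,Y_n$. By (\ref{expan}), its covariance with $X_0$ is $O(n^{H-1})$. Therefore
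\begin{equation}\label{xiobs}
\big\|\xi_n^0-\E[\xi_n^0|Y_1,\dots,Y_n]\big\|_2\to0,\qquad m_n(0)\to0 .
\end{equation}

Let $X^n$ be the process (\ref{rep}) with parameter $(\vartheta+u/\sqrt n,b)$, and put
\[
\tilde m_n(t)={\rm Cov}(X^n_t,\xi_n^0),\qquad\widetilde X^n=X^n+v\,(n^{H-1}-\tilde m_n).
\]
Under $\exp(v\xi_n^0-v^2\iota/2)\,\Prob$, the mean of $X^n$ is shifted by $v\tilde m_n$. So under this measure $\widetilde X^n$ is exactly the fractional Vasicek process with parameter $\theta+\varphi_nh$. We apply Theorem \ref{general} with the direction $(u,0)$ and
\[
\xi_n=v\xi_n^0,\qquad\delta_{k,n}=\mathsf V_k(\widetilde X^n)-V_k .
\]
The first condition in (\ref{alt}) is contained in (\ref{xiobs}). Since $\mathsf V_k$ is $1$-Lipschitz, the second follows from (A2) once we show that
\begin{equation}\label{last}
\sum_{k=1}^n\big(\tilde m_n(t_k)-n^{H-1}\big)^2\to0\qquad\mbox{uniformly in }t_k\in[k-1,k].
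\end{equation}
By (\ref{mn}) and (\ref{xiobs}), this holds with $m_n$ in place of $\tilde m_n$. Moreover, with $X^*=u\cdot\nabla_\vartheta X$,
\[
\tilde m_n(t)-m_n(t)=n^{-1/2}\,{\rm Cov}(X^*_t,\xi_n^0)+O(1/n).
\]
The sum $\sum_k{\rm Cov}(X^*_{t_k},\xi_n^0)^2$ is at most $\iota$ times the operator norm of the covariance matrix of $(X^*_{t_k})_{k\leq n}$. This norm is $o(n)$, because $X^*$ is stationary with a spectral density, so that its covariance tends to zero. This proves (\ref{last}).

Let $\Delta_n$ consist of the first three coordinates of $\Sigma_n$, followed by $\E[\xi_n^0|Y_1,\dots,Y_n]$. Theorem \ref{general} now gives (\ref{lan}) with the matrix (\ref{iota}), as well as $h\cdot\Delta_n\law\cN(0,h^\top\cI(\theta)h)$ for every $h$.

\medskip
\underline{Positivity of the information}. In both cases $Z_n(h)^{1/2}$ is bounded in $L^2$, so (\ref{lan}) implies
\[
\E_\theta[Z_n(h)^{1/2}]\to\exp\big(-\tfrac18h^\top\cI(\theta)h\big).
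\]
By (\ref{aff}), this limit tends to zero as $|h|\to\infty$. Hence $\cI(\theta)$ is positive definite.

\medskip
\underline{Fluctuations of $\widehat\theta_n$}. By (\ref{grad}) and Morrey's embedding, the random fields $Z_n^{1/6}$ are tight for uniform convergence on compact sets. The same is true of $\exp(q_n/6)$, where
\[
q_n(h)=h\cdot\Delta_n-\tfrac12h^\top\cI(\theta)h .
\]
Their difference tends to zero in probability at each point, and hence locally uniformly. As $q_n$ is locally bounded in probability, (\ref{lan}) holds uniformly on compact sets. This completes point 2.

The maximizer $\widehat h_n$ of $Z_n$ is tight by (\ref{tail}), and so is the maximizer $h_n^*=\cI(\theta)^{-1}\Delta_n$ of $q_n$. Therefore
\[
0\leq\log Z_n(\widehat h_n)-\log Z_n(h_n^*)=-\tfrac12(\widehat h_n-h_n^*)^\top\cI(\theta)(\widehat h_n-h_n^*)+o_\Prob(1),
\]
which gives (\ref{eff}). Moments converge by point 1.

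Finally, (\ref{tail}) also shows that the maximizer of $Z_n$ on the hyperplane $\{h_3=0\}$ is tight. The statistic of point 4 is thus
\[
2\Big(\max_{\R^4}q_n-\max_{h_3=0}q_n\Big)+o_\Prob(1)=\frac{(h^*_{n,3})^2}{(\cI(\theta)^{-1})_{33}}+o_\Prob(1),
\]
and it converges in law to $\chi_1^2$.\qed

\end{document}
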